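\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\zz}{\mathfrak z}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal C}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Quantization of twisted conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rational boundary qKZ connection of a symmetric pair $(\g,\kk)$. At resonance it has an invariant subbundle, cut out by powers of generators of the twisted Yangian. At step $\ell+h^\vee$ this subbundle is a flat deformation of the bundle of twisted conformal blocks of level $\ell$, and its rank is given by the twisted Verlinde formula. For classical $\g$ the result covers every involution and all irreducible Yangian modules of level at most $\ell$. The proof rests on the coincidence of powers of two elements, one from each of the two boundary subalgebras of the Yangian.
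\end{abstract}

\maketitle

\section{Introduction}

An automorphism of finite order of a simple Lie algebra $\g$ defines an orbifold Wess--Zumino--Witten model. Its conformal blocks, called twisted conformal blocks, are attached to a Galois cover with marked points. Each branch point carries an integrable module over a twisted affine Lie algebra. These spaces form vector bundles with projectively flat connections, see \cite{HK}. Their ranks are given by the twisted Verlinde formula, conjectured for double covers of the line in \cite{BFS} and proved in \cite{DM}.

Let $\sigma$ be an involution, $\g=\kk\oplus\pp$ the corresponding decomposition, and $\ell$ the level. Consider the cover $t\mapsto t^2$. Place $\g$-modules $V_1,\dots,V_n$ at points $z_1,\dots,z_n$, a character $\xi$ of $\kk$ at $0$, and the weight $\mu+\xi$ at $\infty$. The twisted conformal blocks are then described by algebraic equations in $V=V_1\otimes\dots\otimes V_n$,
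\begin{equation}\label{W}
W(z)=\{v\in V^{\sing}_\mu\mid E_\beta(z)^{k_\beta}v=0\ \text{ for all }\beta\},\qquad E_\beta(z)=\sum_i z_ie_\beta^{(i)}.
\end{equation}
Here $V_\mu^{\sing}$ is the space of $\kk$-singular vectors of weight $\mu$, and $e_\beta$ runs over the highest weight vectors of the $\kk$-module $\pp$. The exponents are determined by the resonance condition
\begin{equation}\label{res}
p=2(\mu+\rho+\xi,\beta)+k_\beta(\beta,\beta),
\end{equation}
where $p=\ell+h^\vee$ and $\rho$ is the half-sum of the positive roots of $\kk$.

The spaces $W(z)$ are preserved by the twisted, or cyclotomic, Knizhnik--Zamolodchikov connection $p\,\partial_{z_m}-H_m$, cf.\ \cite{E}, where
\begin{equation}\label{H}
H_m=\sum_{j\ne m}\Big(\frac{\Omega_{mj}}{z_m-z_j}+\frac{\Omega^\sigma_{mj}}{z_m+z_j}\Big)+\frac{C^{(m)}+2\xi^{(m)}}{z_m}.
\end{equation}
In this formula $\Omega$ is the Casimir tensor of $\g$, $\Omega^\sigma=(\sigma\otimes1)\Omega$, and $C$ is the Casimir element of $\kk$.

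The difference version of this connection is the boundary qKZ connection,
\[
\Psi(z_1,\dots,z_m+p,\dots,z_n)=T_m(z)\Psi(z),\qquad m=1,\dots,n,
\]
see \cite{C}, and \cite{T} for the rational case. The $V_i$ are now modules over the Yangian $Y(\g)$. The operator $T_m$ is a product of $R$-matrices and two $K$-matrices, one for each boundary. The problem we address is to find a difference version of the subbundle $W(z)$ and to determine its rank.

We solve it as follows. The right boundary has a symmetry algebra, the twisted Yangian, generated by $\kk$ and elements $B_+(x)$, $x\in\pp$. Under condition \eqref{res} we set
\[
\CB(z)=\{v\in V^{\sing}_\mu\mid B_+(e_\beta)^{k_\beta}v=0\ \text{ for all }\beta\}.
\]
We prove three statements.
\begin{enumerate}
\item The spaces $\CB(z)$ are invariant under the boundary qKZ connection (Theorem~\ref{inv}).
\item If the $V_i$ are irreducible over $\g$, then for every complex $p\ne0$ the rank of $\CB$ equals the rank of $W$ (Theorem~\ref{flat}).
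\item For $p=\ell+h^\vee$ and integrable weights at the branch points, the rank of $\CB$ is given by the twisted Verlinde formula (Theorem~\ref{ver}). For classical $\g$ this holds for every involution and all irreducible $Y(\g)$-modules of level at most $\ell$.
\end{enumerate}
For $G_2,F_4,E_6,E_7$ the third statement is proved for composition factors of products of $\ell$ modules of level at most one. For $E_8$ we obtain only the first statement.

Invariance comes from an identity. The left boundary has its own twisted Yangian, with generators $B_-(x)$, and at resonance $B_+(e_\beta)^{k_\beta}=B_-(e_\beta)^{k_\beta}$ on singular vectors of weight $\mu$. To compute the rank we build from the connection an operator which plays the role of the Casimir operator of a Kac--Moody algebra. Its eigenvalues leave no room for an obstruction to deforming a classical block.

For the periodic qKZ connection of $gl(N)$, Mukhin and Varchenko \cite{MV} constructed an invariant subbundle as the kernel of a power of an element of the Yangian. We use their technique of writing such a power as a product of linear factors whose coefficients form an arithmetic progression. Periodic quantized blocks are also studied in \cite{EF}, \cite{RTVZ}. For boundary equations, particular solutions have been constructed from vertex operators \cite{JKKMW}, from Hecke algebras \cite{DF}, \cite{S}, and from Bethe vectors \cite{RSV}. To our knowledge, neither the subbundle $\CB$ nor a Verlinde formula for the boundary qKZ connection has appeared before.

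\section{The boundary qKZ connection}

\subsection{The symmetric pair $(\g,\kk)$.}
Let $\g$ be a complex simple Lie algebra with highest root $\theta$ and dual Coxeter number $h^\vee$. Normalize the invariant form by $(\theta,\theta)=2$. The \emph{level} of a dominant weight $\lambda$ is $(\lambda,\theta)$. Denote by $P_\ell$ the set of dominant integral weights of level at most $\ell$.

Let $\sigma\ne1$ be an involution of $\g$, with eigenspaces $\kk$ and $\pp$ for the eigenvalues $1$ and $-1$. Fix $\sigma$-stable Cartan and Borel subalgebras of $\g$. They cut out a Cartan subalgebra $\mathfrak t$ and a Borel subalgebra of $\kk$. We identify $\mathfrak t$ with $\mathfrak t^*$ by the form. Let $\zz\subset\mathfrak t$ be the center of $\kk$.

The $\kk$-module $\pp$ is irreducible if $\zz=0$, and has two irreducible summands otherwise. Let $\Pi$ be the set of its highest weights and $e_\beta$, $\beta\in\Pi$, the highest weight vectors.

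Write $\Omega=\Omega^\kk+\Omega^\pp$ with $\Omega^\kk\in\kk\otimes\kk$ and $\Omega^\pp\in\pp\otimes\pp$, so that $\Omega^\sigma=\Omega^\kk-\Omega^\pp$. Let $C\in U(\kk)$ be the image of $\Omega^\kk$ under multiplication. For a finite-dimensional $\g$-module $M$, let $M^{\sing}_\mu$ be the space of vectors of $\mathfrak t$-weight $\mu$ killed by the positive root vectors of $\kk$. The element $C$ acts on it by $(\mu,\mu+2\rho)$.

For $x,y\in\pp$ we have $(Cx,y)=\tr_\kk(\operatorname{ad}x\operatorname{ad}y)=\frac12\tr_\g(\operatorname{ad}x\operatorname{ad}y)=h^\vee(x,y)$. Hence
\begin{equation}\label{hv}
(\beta,\beta+2\rho)=h^\vee,\qquad\beta\in\Pi.
\end{equation}

Let $P(\ell,\sigma)$ be the set of $\lambda\in\mathfrak t$ which are dominant integral for $[\kk,\kk]$ and satisfy
\[
n_\beta(\lambda):=\frac{\ell-2(\lambda,\beta)}{(\beta,\beta)}\in\Z_{\ge0},\qquad\beta\in\Pi.
\]
It labels the integrable highest weight modules of level $\ell$ over the $\sigma$-twisted affine Lie algebra, see \cite[Section 2]{HK}.

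\subsection{The Yangian and its boundary subalgebras.}\label{yang}
The Yangian $Y=Y(\g)$ is a Hopf algebra generated by $\g$ and elements $J(x)$, linear in $x\in\g$. The elements of $\g$ are primitive, and
\[
[x,J(y)]=J([x,y]),\qquad \Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac12[x\otimes1,\Omega].
\]
We need to know only that the remaining relations of \cite{D} are preserved by the substitutions $J(x)\mapsto J(x)+zx$, $z\in\C$, and $J(x)\mapsto-J(x)$. All $Y$-modules below are finite-dimensional.

Let $V(z)$ be the pull-back of a module $V$ by the first substitution. Let $\bar V$ be the space $V$ on which $x$ acts as $\sigma x$ and $J(x)$ acts as $-J(\sigma x)$. Then $\overline{V(z)}=\bar V(-z)$, and the flip $P$ identifies $\overline{V\otimes V'}$ with $\bar V'\otimes\bar V$.

We use the following known facts, see \cite{D} and \cite[Chapter 12]{CP1} for (Y1)--(Y3), and \cite{CP2} for (Y4).
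\begin{itemize}
\item[(Y1)] For irreducible $V,V'$ there is an invertible rational function $R_{VV'}(z)$ such that $PR_{VV'}(z-w):V(z)\otimes V'(w)\to V'(w)\otimes V(z)$ is $Y$-linear.
\item[(Y2)] An irreducible $\g$-module of level at most one is a $Y$-module with $J=0$. We call these modules \emph{elementary}.
\item[(Y3)] An irreducible module with highest weight $\sum m_i\omega_i$ is a composition factor of a tensor product of fundamental modules, $m_i$ of which have highest weight $\omega_i$. The fundamental modules with a given highest weight are shifts of one another.
\item[(Y4)] For $sp(2r)$, every fundamental module is a composition factor of a product of shifted vector modules. For $so(N)$, every fundamental module of level two is a composition factor of a product of two shifted spin modules.
\end{itemize}

Call an irreducible module \emph{$\ell$-admissible} if it is a composition factor of a product $U_1(a_1)\otimes\dots\otimes U_\ell(a_\ell)$ with elementary $U_j$. Fundamental weights of $sl(N)$ and $sp(2r)$ have level one, and those of $so(N)$ have level one or two. So by (Y2)--(Y4), \emph{for classical $\g$ every irreducible module whose highest weight has level at most $\ell$ is $\ell$-admissible}.

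Fix a step $p\ne0$ and boundary parameters $\eta_+,\eta_-\in\zz$. Set $\xi=\eta_++\eta_-$. For $x\in\pp$ define
\begin{align*}
B_+(x)&=J(x)+\tfrac14[x,C+4\eta_+],\\
B_-(x)&=J(x)-\tfrac14[x,C+4\eta_-]-\tfrac p2\,x.
\end{align*}
Let $A_\pm\subset Y$ be the subalgebra generated by $\kk$ and $B_\pm(\pp)$. These are the twisted Yangians of \cite{DMS}, \cite{BR}, the second one with a shifted spectral parameter. We have $\Delta C=C\otimes1+1\otimes C+2\Omega^\kk$, and $[x\otimes1,\Omega^\pp]=-[1\otimes x,\Omega^\kk]$ for $x\in\pp$. Therefore
\begin{equation}\label{cop}
\begin{aligned}
\Delta B_+(x)&=B_+(x)\otimes1+1\otimes B_+(x)+[x\otimes1,\Omega^\kk],\\
\Delta B_-(x)&=B_-(x)\otimes1+1\otimes B_-(x)-[1\otimes x,\Omega^\kk].
\end{aligned}
\end{equation}

\subsection{The $K$-matrices.}
For $\eta\in\zz$ and $x\in\pp$ put
\[
b^\pm(x;z,\eta)=zx+J(x)\pm\tfrac14[x,C+4\eta].
\]
A \emph{$K$-matrix} of a module $V$ is an invertible rational function $K(z,\eta)$ of $z$, with values in $\End_\kk V$, such that
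\begin{equation}\label{K}
K(z,\eta)\,b^+(x;z,\eta)=b^-(x;z,\eta)\,K(z,\eta),\qquad x\in\pp.
\end{equation}

\begin{lemma}\label{exist}
For every $\ell$ and $\eta$, every $\ell$-admissible module has a $K$-matrix.
\end{lemma}

Lemma~\ref{exist} is proved in Section~\ref{pfK} by the branching method of \cite{DMS} and by fusion, cf.\ \cite{MN}. We claim no novelty for it. For universal constructions see \cite{AV} in the trigonometric case and the recent preprint \cite{U}.

\begin{lemma}\label{walls}
Let $V$ have $K$-matrices and let $M$ be any $Y$-module. Then
\begin{align*}
1\otimes K(z,\eta_+)&:\ M\otimes V(z)\to M\otimes\bar V(-z)&&\text{is $A_+$-linear},\\
K(z+\tfrac p2,\eta_-)\otimes1&:\ \bar V(-z)\otimes M\to V(z+p)\otimes M&&\text{is $A_-$-linear}.
\end{align*}
\end{lemma}

\begin{proof}
The element $B_+(x)$ acts as $b^+(x;z,\eta_+)$ on $V(z)$ and as $b^-(x;z,\eta_+)$ on $\bar V(-z)$. The element $B_-(x)$ acts as $b^+(x;z+\frac p2,\eta_-)$ on $\bar V(-z)$ and as $b^-(x;z+\frac p2,\eta_-)$ on $V(z+p)$. The last terms in \eqref{cop} lie in $\pp\otimes\kk$ and $\kk\otimes\pp$ respectively, so they commute with the maps in question.
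\end{proof}

\subsection{The boundary qKZ connection.}\label{conn}
Let $V_1,\dots,V_n$ be irreducible $Y$-modules which have $K$-matrices for $\eta_+$ and $\eta_-$. Write $V(z)=V_1(z_1)\otimes\dots\otimes V_n(z_n)$, and let $V$ be the underlying $\g$-module. Denote by $R_{ij}$ and $\bar R_{ij}$ the matrices $R_{V_iV_j}$ and $R_{V_i\bar V_j}$ acting in the factors $i,j$, and by $K_m$ the $K$-matrix of the factor $m$. The \emph{boundary qKZ operators} are
\begin{equation}\label{T}
\begin{aligned}
T_m(z)={}&R_{m,m-1}(z_m-z_{m-1}+p)\cdots R_{m,1}(z_m-z_1+p)\\
&\times K_m(z_m+\tfrac p2,\eta_-)\,\prod_{j\ne m}\bar R_{j,m}(z_j+z_m)\;K_m(z_m,\eta_+)\\
&\times R_{m,n}(z_m-z_n)\cdots R_{m,m+1}(z_m-z_{m+1}),
\end{aligned}
\end{equation}
where $j$ increases from left to right. They commute with $\kk$.

The $R$- and $K$-matrices may be multiplied by scalar functions without affecting invariant subspaces. In the usual normalization the Yang--Baxter and reflection equations make the connection flat \cite{C}. Our proofs do not use flatness.

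Let $\Sigma=-\Sigma$ be a finite set containing the poles of all the $R$- and $K$-matrices in \eqref{T} and of their inverses. Call $z$ \emph{regular} if $z_i\pm z_j\notin\Sigma+p\Z$ for $i\ne j$, and $z_i\notin\Sigma+\frac p2\Z$ for all $i$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\C^n$.

Fix a weight $\mu$. We say that $\beta\in\Pi$ is \emph{resonant} if \eqref{res} holds with a positive integer $k_\beta$. For resonant $\beta$, let $D_\beta(z)$ be the restriction to $V_\mu^{\sing}$ of the operator $B_+(e_\beta)^{k_\beta}$ on $V(z)$. The \emph{space of quantized twisted conformal blocks} is
\[
\CB(z)=\{v\in V_\mu^{\sing}\mid D_\beta(z)v=0\ \text{ for all resonant }\beta\}.
\]
The space $W(z)$ is defined by \eqref{W}, again with $\beta$ running over the resonant weights.

\begin{thm}\label{inv}
For resonant $\beta$ and $m=1,\dots,n$ we have
\begin{equation}\label{comm}
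D_\beta(z+p\epsilon_m)\,T_m(z)=T_m(z)\,D_\beta(z)\qquad\text{on }V_\mu^{\sing}.
\end{equation}
At every regular point, $T_m(z)\,\CB(z)=\CB(z+p\epsilon_m)$, and $\dim\CB(z)$ takes its generic value.
\end{thm}

\begin{thm}\label{flat}
Suppose that all $V_i$ are irreducible over $\g$. Then for regular $z$ the dimension of $\CB(z)$ equals the generic dimension of $W(z)$.
\end{thm}

Let $S$ be the modular $S$-matrix of $\g$ at level $\ell$, and $S^\sigma$ the $\sigma$-crossed $S$-matrix of \cite{DM}. The rows of $S^\sigma$ are labeled by $P(\ell,\sigma)$, and its columns by the $\sigma$-fixed elements of $P_\ell$. For $\nu\in P_\ell$, the Kac--Peterson formula \cite[Chapter 13]{K} gives an element $t_\nu$ of the maximal torus at which the irreducible character with highest weight $\lambda\in P_\ell$ equals $S_{\lambda\nu}/S_{0\nu}$.

\begin{thm}\label{ver}
Let $\ell$ be a positive integer and $p=\ell+h^\vee$. Suppose that $-\xi$ and $\mu+\xi$ belong to $P(\ell,\sigma)$ and that the $V_i$ are $\ell$-admissible. Then every $\beta\in\Pi$ is resonant, and for regular $z$,
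\begin{equation}\label{V}
\dim\CB(z)=\sum_{\nu\in P_\ell,\ \sigma\nu=\nu}S^\sigma_{\mu+\xi,\nu}\,S^\sigma_{-\xi,\nu}\,\prod_{i=1}^n\tr_{V_i^*}(t_\nu).
\end{equation}
If $z_1^2,\dots,z_n^2$ are distinct and non-zero, then $\CB(z/h)$ tends to the space $W(z)$ of twisted conformal blocks as $h\to0$.
\end{thm}

Theorems~\ref{inv}, \ref{flat} and \ref{ver} are proved in Sections~\ref{pf1}, \ref{pf2} and \ref{pf3}.

\medskip
{\bf Example.} Let $\g=sl(2)$ and $V_1=V_2=\C^2$, with weight basis $v_\pm$. Let $\mu=0$ and $y_\pm=(\eta_\pm,\theta)$. If $p=2(y_++y_-)+2$, then $\theta$ is resonant with $k_\theta=1$. The kernel of $D_\theta(z)$ is spanned by
\[
(z_1-y_+-1)\,v_+\otimes v_--(z_2-y_+)\,v_-\otimes v_+ .
\]

\medskip
{\bf Remark.} If $\zz\ne0$, we may take $\kk$ to be the Levi subalgebra obtained by deleting a long simple root $\alpha$. Then $\Pi=\{\theta,-\alpha\}$. Let $(\xi,\theta)=-\ell/2$ and $\mu\in P_\ell$. Theorem~\ref{ver} applies, with $k_\theta=\ell-(\mu,\theta)+1$ and $k_{-\alpha}=(\mu,\alpha)+1$.

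Act on $V_i$ by $z_i^{\omega}$, where $\omega$ is the fundamental coweight of $\alpha$. This turns $E_{-\alpha}(z)$ into $e_{-\alpha}$ and $E_\theta(z)$ into $\sum z_i^2e_\theta^{(i)}$. A vector of weight $\mu$ is killed by $e_{-\alpha}^{(\mu,\alpha)+1}$ if and only if it is killed by $e_\alpha$. So $W(z)$ becomes the ordinary space of conformal blocks at the points $z_i^2$, in the form given in \cite{FSV}, and \eqref{V} is an ordinary fusion coefficient. For instance, let $\g=sl(N)$, $V_i=\C^N$, $\ell=1$, and $\mu=\omega_r$ with $r\equiv n \pmod N$, $\omega_0=0$. Then we obtain an invariant line subbundle for every $n$ and every choice of $\alpha$.

\subsection{The two boundary powers.}
The proof of Theorem~\ref{inv} depends on the following identity.

\begin{thm}\label{id}
Let $\beta$ be resonant, $e=e_\beta$ and $k=k_\beta$. For every $Y$-module $M$ and every $v\in M_\mu^{\sing}$,
\[
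B_+(e)^kv=\prod_{j=0}^{k-1}\big(J(e)-a_je\big)\,v=B_-(e)^kv,
\]
where
\[
a_j=\frac p4+\frac{(\eta_+-\eta_-,\beta)}2+\frac{2j+1-k}4\,(\beta,\beta).
\]
\end{thm}

\begin{proof}
The operators $e$ and $J(e)$ commute with each other and with the positive root vectors of $\kk$. In particular, both map $M_\nu^{\sing}$ to $M_{\nu+\beta}^{\sing}$. For $\eta\in\zz$, the element $C+4\eta$ acts on $M_\nu^{\sing}$ by $(\nu,\nu+2\rho+4\eta)$. Hence on $M^{\sing}_{\mu+j\beta}$,
\[
\tfrac14[e,C+4\eta]=-\Big(\frac{(\mu+\rho+2\eta,\beta)}2+\frac{2j+1}4(\beta,\beta)\Big)e .
\]
By \eqref{res},
\[
\frac{(\mu+\rho+2\eta_\pm,\beta)}2=\frac p4-\frac k4(\beta,\beta)\pm\frac{(\eta_+-\eta_-,\beta)}2 .
\]
Therefore on $M^{\sing}_{\mu+j\beta}$ we have
\[
B_+(e)=J(e)-a_je,\qquad B_-(e)=J(e)-a_{k-1-j}\,e .
\]
The two powers are products of the same commuting factors, taken in opposite orders.
\end{proof}

\subsection{Proof of Theorem~\ref{inv}.}\label{pf1}
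Inserting flips, we read \eqref{T} from right to left as a chain of maps from $V(z)$ to $V(z+p\epsilon_m)$. The factor $V_m(z_m)$ moves to the right end and is replaced by $\bar V_m(-z_m)$. It then moves to the left end, is replaced by $V_m(z_m+p)$, and returns to position $m$.

By (Y1) each move is $Y$-linear. By Lemma~\ref{walls} the first replacement is $A_+$-linear and the second is $A_-$-linear. All the maps commute with $\kk$, so they preserve singular vectors of weight $\mu$. On such vectors $B_+(e_\beta)^{k_\beta}=B_-(e_\beta)^{k_\beta}$ in every module of the chain, by Theorem~\ref{id}. Thus each map of the chain intertwines this operator, and \eqref{comm} follows.

If $z$ is regular, then all points of $z+p\Z^n$ are regular, and the $T_m$ are defined and invertible at these points. By \eqref{comm}, the operators $T_m$ identify the spaces $\CB$ along $z+p\Z^n$. This set is Zariski dense in $\C^n$, so it contains a point at which $\dim\CB$ takes its generic value. \qed

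\subsection{Proof of Theorem~\ref{flat}.}\label{pf2}
We first expand the $R$- and $K$-matrices at infinity. After multiplication by a power of $z$, we have $K=K_0+K_1z^{-1}+\dots$ with $K_0\ne0$. The leading term of \eqref{K} shows that $K_0$ commutes with $\g$, so we may assume $K_0=1$. The next term shows that $K_1-\frac12(C+4\eta)$ commutes with $\g$, so it is a scalar.

In the same way, the intertwining relation for $J(x)$ in (Y1) shows that we may assume $R=1+R_1z^{-1}+\dots$, and that $R_1-\Omega$ commutes with $\g\oplus\g$. Multiplying by scalar functions, we arrange that
\begin{gather*}
K=1+\frac{C+4\eta}{2z}+O(z^{-2}),\\
R=1+\frac{\Omega}z+O(z^{-2}),\qquad\bar R=1+\frac{\Omega^\sigma}z+O(z^{-2}).
\end{gather*}

Let $F=\C(z_1,\dots,z_n)$ and let $h$ be a variable. Then $T_m(z/h)=1+hH_m+O(h^2)$ in $\End(V)\otimes F[[h]]$, with $H_m$ given by \eqref{H}. Since $\Omega+\Omega^\sigma=2\Omega^\kk$, the sum $\sum_mz_mH_m$ is the operator $C+2\xi$ on $V$. It acts on $V_\nu^{\sing}$ by the scalar
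\[
\gamma(\nu)=(\nu,\nu+2\rho+2\xi).
\]
The resonance condition \eqref{res} is equivalent to
\begin{equation}\label{gap}
\gamma(\mu+k_\beta\beta)=\gamma(\mu)+k_\beta\,p .
\end{equation}

On $V(z)$ the element $B_+(e_\beta)$ acts as $E_\beta(z)+X_\beta$, where $X_\beta$ does not depend on $z$. Put
\begin{equation}\label{Dh}
D_{\beta,h}=h^{k_\beta}D_\beta(z/h)=\big(E_\beta(z)+hX_\beta\big)^{k_\beta}\big|_{V_\mu^{\sing}} .
\end{equation}
Setting $h=0$, we see that the generic dimension of $\CB$ is at most that of $W$.

To prove the opposite inequality, define operators on $V\otimes F[[h]]$ by
\begin{gather*}
(\mathcal S_mf)(z)=T_m(z/h)^{-1}f(z+hp\,\epsilon_m),\\
\mathcal L=h\partial_h+\sum_mz_m\partial_{z_m}-\frac1{hp}\sum_mz_m(\mathcal S_m-1).
\end{gather*}
They commute with $\kk$. We have $\mathcal S_m=1+h(p\,\partial_{z_m}-H_m)+O(h^2)$. Hence for $f\in V_\nu^{\sing}\otimes F[[h]]$ and $j\ge0$,
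\begin{equation}\label{lead}
\mathcal L(h^jf)\equiv\Big(j+\frac{\gamma(\nu)}p\Big)h^jf\pmod{h^{j+1}}.
\end{equation}
By \eqref{comm}, $\mathcal S_mD_{\beta,h}=D_{\beta,h}\mathcal S_m$. By \eqref{Dh}, $D_{\beta,h}$ is homogeneous of degree $k_\beta$ in $(z,h)$. Therefore
\begin{equation}\label{LD}
\mathcal L\,D_{\beta,h}=D_{\beta,h}\,(\mathcal L+k_\beta).
\end{equation}

Let $f_0\in V_\mu^{\sing}\otimes F$ be killed by $E_\beta(z)^{k_\beta}$ for all resonant $\beta$. There is a series $f=f_0+hf_1+\dots$ in $V_\mu^{\sing}\otimes F[[h]]$ such that $\mathcal Lf=\frac{\gamma(\mu)}pf$. Indeed, by \eqref{lead} the equation holds modulo $h$, and for $j\ge1$ its coefficient of $h^j$ expresses $jf_j$ through $f_0,\dots,f_{j-1}$.

The series $g=D_{\beta,h}f$ lies in $V^{\sing}_{\mu+k_\beta\beta}\otimes F[[h]]$. By \eqref{LD} and \eqref{gap},
\[
\mathcal Lg=\frac{\gamma(\mu+k_\beta\beta)}p\,g .
\]
If $g\ne0$, then \eqref{lead} forces its lowest term to have degree $0$ in $h$. But the term of degree $0$ is $E_\beta(z)^{k_\beta}f_0=0$. So $g=0$.

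Thus every solution of the classical equations over $F$ extends to a solution of the equations $D_{\beta,h}f=0$ over $F[[h]]$. The extensions of a basis are linearly independent over $F((h))$. This gives the opposite inequality. By Theorem~\ref{inv}, the generic dimension of $\CB$ is attained at all regular points. \qed

\subsection{Proof of Theorem~\ref{ver}.}\label{pf3}
By \eqref{hv}, condition \eqref{res} with $p=\ell+h^\vee$ reads $k_\beta=n_\beta(\mu+\xi)+1$. So every $\beta\in\Pi$ is resonant.

We next compute the classical dimension. Let
\[
\mathfrak a=\{f\in\g[t]\mid f(-t)=\sigma f(t)\}.
\]
For $\lambda\in P(\ell,\sigma)$, let $L_\lambda$ be the irreducible $\kk$-module with highest vector $v_\lambda$. Let $\mathcal H_\lambda$ be the corresponding integrable module of level $\ell$, placed at $t=\infty$. We use three known results. In the last two, $\lambda,\lambda'\in P(\ell,\sigma)$, the $N_i$ are irreducible $\g$-modules of level at most $\ell$, and the $z_i^2$ are distinct and non-zero.
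\begin{itemize}
\item[(a)] As an $\mathfrak a$-module, $\mathcal H_\lambda$ is the quotient of $U(\mathfrak a)\otimes_{U(\kk)}L_\lambda$ by the submodule generated by the vectors $(e_\beta t)^{n_\beta(\lambda)+1}v_\lambda$, $\beta\in\Pi$. See \cite[Chapters 8, 10]{K}.
\item[(b)] The space of twisted conformal blocks with these data at $\infty,0,z_1,\dots,z_n$ is dual to the space of $\mathfrak a$-coinvariants of $\mathcal H_\lambda\otimes L_{\lambda'}\otimes N_1\otimes\dots\otimes N_n$. Here $\mathfrak a$ acts on the finite-dimensional factors by evaluation at $0,z_1,\dots,z_n$. This is the propagation theorem of \cite[Section 4]{HK}.
\item[(c)] The dimension of this space is $\sum_\nu S^\sigma_{\lambda\nu}S^\sigma_{\lambda'\nu}\prod_i\tr_{N_i}(t_\nu)$, summed over the $\sigma$-fixed $\nu\in P_\ell$. This is \cite[Theorem 1.2]{DM} for the cover $t\mapsto t^2$.
\end{itemize}
The last two results assume that the Galois group preserves a Borel subalgebra, which is true for an involution.

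By (a), $W(z)=\operatorname{Hom}_{\mathfrak a}(\mathcal H_{\mu+\xi},V\otimes L_\xi)$. This is dual to the space of coinvariants of $\mathcal H_{\mu+\xi}\otimes L_{-\xi}\otimes V^*$. By (b), (c) and additivity, $\dim W(z)$ equals the right side of \eqref{V} for any number of $\g$-modules all of whose irreducible summands have level at most $\ell$.

The definitions of $\CB(z)$ and $W(z)$ make sense for an arbitrary tuple $\mathbf N=(N_1,\dots,N_n)$ of $Y$-modules. Denote their generic dimensions by $c(\mathbf N)$ and $w(\mathbf N)$. Formula \eqref{Dh} gives $c(\mathbf N)\le w(\mathbf N)$. On short exact sequences in any argument, $w$ is additive, since it depends only on the $\g$-module structures. The function $c$ is subadditive, since $\CB(z)$ is a left exact functor of each argument.

Choose modules $M_i=U_{i1}(a_{i1})\otimes\dots\otimes U_{i\ell}(a_{i\ell})$, with elementary $U_{ij}$, such that $V_i$ is a composition factor of $M_i$. Let $\mathbf M=(M_1,\dots,M_n)$, and let $\mathbf U$ be the tuple of all $n\ell$ modules $U_{ij}$. We compare the two tuples.

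All irreducible $\g$-summands of $M_i$ have level at most $\ell$, and traces are multiplicative on tensor products. So the formula just obtained gives $w(\mathbf M)=w(\mathbf U)$. By Lemma~\ref{exist} and Theorem~\ref{flat}, $w(\mathbf U)=c(\mathbf U)$. The equations for $\mathbf M$ are the specialization $z_{ij}=z_i+a_{ij}$ of the equations for $\mathbf U$, so $c(\mathbf U)\le c(\mathbf M)$. Hence
\[
w(\mathbf M)\le c(\mathbf M)\le\sum_{\mathbf N}c(\mathbf N)\le\sum_{\mathbf N}w(\mathbf N)=w(\mathbf M).
\]
The sums run over all tuples of composition factors of $M_1,\dots,M_n$, counted with multiplicity. It follows that $c(\mathbf N)=w(\mathbf N)$ for each such tuple, and in particular for $(V_1,\dots,V_n)$. Together with Theorem~\ref{inv}, this proves \eqref{V}.

Finally, let the $z_i^2$ be distinct and non-zero. Then the operator $\bigoplus_\beta D_{\beta,h}$ at the point $z$ already has its generic rank at $h=0$. So its kernel depends continuously on $h$ near $0$. \qed

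\subsection{Proof of Lemma~\ref{exist}.}\label{pfK}
Fix $\eta$. For a $Y$-module $N$, let $N^\pm$ be the space $N\otimes\C(z)$ equipped with the operators from $\kk$ and the operators $b^\pm(x)=b^\pm(x;z,\eta)$. A $K$-matrix is an isomorphism $N^+\to N^-$.

First we show that for irreducible $N$ and $N'$ the modules $N^\pm$ are irreducible, and that $N^+\simeq N'^-$ implies $N\simeq N'$. For $y\in\kk$ and $x,x'\in\pp$, consider the operators
\[
y,\qquad z^{-1}b^\pm(x),\qquad z^{-1}[b^\pm(x),b^\pm(x')]-z[x,x'].
\]
They are regular at $z=\infty$, with values $y$, $x$ and $2J([x,x'])$ for either sign. In the last case we used the Jacobi identity and $[[x,x'],C+4\eta]=0$. These values generate $Y$. So the limit at infinity of a submodule of $N^\pm$ is a $Y$-submodule of $N$ of the same dimension. Likewise, the leading coefficient at infinity of a non-zero map $N^+\to N'^-$ is a non-zero $Y$-linear map. Both claims follow.

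Next, let $U_1,\dots,U_r$ be irreducible modules with $K$-matrices, and let $M=U_1(a_1)\otimes\dots\otimes U_r(a_r)$. We show that every composition factor $N$ of $M$ has a $K$-matrix. Take $\eta_+=\eta$, so that $M^+$ and $M^-$ are the $A_+$-modules $M(z)$ and $\bar M(-z)$.

Reflect the last factor of $M(z)$ by Lemma~\ref{walls}, and move it to the left of all unreflected factors by (Y1). Repeat this $r$ times. The $R$-matrices used have arguments $2z+a_i+a_j$, so they are invertible over $\C(z)$. We obtain an isomorphism of $M(z)$ with
\[
\bar U_r(-z-a_r)\otimes\dots\otimes\bar U_1(-z-a_1)\simeq\bar M(-z).
\]
By the Jordan--H\"older theorem, $N^+\simeq N'^-$ for some composition factor $N'$ of $M$. By the first step, $N'\simeq N$.

It remains to treat elementary modules. By (Y4) and the previous step, for $sp(2r)$ it is enough to treat the vector module. Suppose that an elementary module is a sum $V^1\oplus\dots\oplus V^s$ of $\kk$-submodules such that $C+4\eta$ acts on $V^a$ by a scalar $c_a$, and
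\[
\pp V^a\subset V^{a-1}+V^a+V^{a+1}.
\]
Then \eqref{K} is solved by the operator which acts on $V^a$ by the scalar $K_a$, where
\[
K_1=1,\qquad K_{a+1}=\frac{4z+c_{a+1}-c_a}{4z-c_{a+1}+c_a}\,K_a .
\]

Such a decomposition exists whenever the module has at most two irreducible $\kk$-summands. By the standard branching rules, the other cases are the following.
\begin{itemize}
\item We have $\zz\ne0$, and the module is an exterior power for $sl(N)$, a vector or spin module for $so(N)$, a $27$-dimensional module for $E_6$, or the $56$-dimensional module for $E_7$. The eigenspaces of $\zz$ are irreducible over $\kk$, and $\pp$ links only neighboring ones.
\item The pair is $(sl(2r),sp(2r))$ and the module is $\Lambda^j\C^{2r}$. Its summands are the primitive parts of degrees $\min(j,2r-j)-2a$, $a\ge0$. The weights of $\pp$ allow the degree to change by at most two.
\item The pair is $(F_4,so(9))$ and the module is $26=1+16+9$. Here $\pp$ is the spin module, so it maps the summands $1$ and $9$ into $16$.
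\end{itemize}
In each case the stated order of the summands gives the required decomposition. \qed

\end{document}
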